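\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A sharper irrationality measure for a $q$-extension of $\zeta(2)$
       using truncated theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We build rational approximants to $\zeta_q(2)$ out of the partial sums of
Jacobi's series for $(q;q)_\infty^3$. An expansion at the roots of unity
shows that their numerators and denominators have a large cyclotomic factor
in common. For $q=1/p$, with $p$ an integer and $|p|\geq 2$, this leads to
$\mu(\zeta_q(2))<3.36$. The previous bound, due to Smet and Van Assche, was
$10\pi^2/(5\pi^2-24)\approx 3.8936$. We also obtain an irrationality
measure for rational $q=r/s$ with $s>|r|^{3.36}$.
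\end{abstract}

Key words: $q$-zeta function, measure of irrationality, theta series,
cyclotomic polynomials

\section{Introduction}

For $0<|q|<1$ the series
\[ \zeta_q(2)=\sum_{k=1}^\infty\frac{kq^k}{1-q^k} \]
is a $q$-analogue of $\zeta(2)$, in the sense that $(1-q)^2\zeta_q(2)$
tends to $\zeta(2)$ as $q\to1^-$. When $1/q$ is an integer, its
irrationality is due to Duverney \cite{duv}, and Nesterenko's theorem
\cite{nes} gives its transcendence for every algebraic $q$.

We are interested in the \textit{irrationality measure} of this number.
For an irrational $\xi$, the measure $\mu(\xi)$ is the infimum of the
exponents $\kappa$ for which $|\xi-a/b|\leq b^{-\kappa}$ has only finitely
many solutions in integers $a$ and $b\geq1$. For $q=1/p$ with an integer
$p\geq2$, Zudilin \cite{zud} obtained $\mu(\zeta_q(2))\leq4.0787$. Smet and
Van Assche \cite{sva} used little $q$-Jacobi polynomials to lower this to
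\begin{equation}\label{old}
 \mu(\zeta_q(2))\leq\frac{10\pi^2}{5\pi^2-24}\approx3.8936 .
\end{equation}
There has been recent progress for several other $q$-series \cite{ky}, but
to our knowledge (\ref{old}) has remained the best bound for $\zeta_q(2)$.
Our main result improves it.

\begin{theorem}\label{theo}
Let $q=1/p$, with $p\in\mathbb{Z}$ and $|p|\geq2$. Then only finitely many
pairs of integers $(a,b)$ with $b\geq1$ satisfy
\[ \left|\zeta_q(2)-\frac ab\right|\leq b^{-3.36}. \]
More precisely, $\mu(\zeta_q(2))\leq\rho$, where $\rho<3.3593$ is the
constant defined in (\ref{rho}).
\end{theorem}

This is the case $r=\pm1$ of the following statement, in which $1/q$ need
not be an integer.

\begin{theorem}\label{theorat}
Let $q=r/s$, with integers $s>|r|\geq1$, and suppose that
$\gamma=\log|r|/\log s$ is smaller than $1/\rho$. Then
\[ \mu(\zeta_q(2))\leq\rho\,\frac{1-\gamma}{1-\rho\gamma}. \]
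\end{theorem}

One expects that $\mu(\zeta_q(2))=2$. We do not prove this, and it remains
open.

The proof starts from an expression for $1-24\zeta_q(2)$ as a quotient of
two theta series. We take linear combinations of their normalized partial
sums, with the coefficients of a product of $q$-Pochhammer symbols as
weights. The resulting linear forms are not small. They become small after
division by a product of cyclotomic polynomials, and finding this product
is the main part of the work.

Several ingredients have precedents. Duverney \cite{duv} already approached
$\zeta_q(2)$ through the logarithmic derivative of $(q;q)_\infty$.
Normalized tails of theta-like series are the basis of B\'ezivin's method
\cite{bez}. Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{krvz}
applied $q$-Pochhammer difference operators to such tails and found
cyclotomic factors in their Hankel determinants. Our expansion at roots of
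unity is a finite version of the expansions of partial theta series used by
Lawrence and Zagier \cite{lz}. Finally, the idea of choosing unequal
parameters in order to enlarge a common factor is familiar from the work of
Rhin and Viola \cite{rv} on $\zeta(2)$ and from its $q$-version \cite{zud}.

We pass from linear forms to a measure of irrationality by a standard
lemma.

\begin{lemma}\label{measure}
Let $\xi\in\mathbb{R}$ and $\sigma,\tau>0$. Suppose that the integers
$a_n,b_n$ satisfy
\[ |b_n\xi-a_n|=e^{-\tau n^2+o(n^2)},\qquad |b_n|\leq e^{\sigma n^2+o(n^2)}. \]
Then $\xi$ is irrational and $\mu(\xi)\leq1+\sigma/\tau$.
\end{lemma}

\begin{proof}
Put $\ell_n=b_n\xi-a_n$, which is nonzero for $n\geq n_0$. Given integers
$a,b$ with $b$ large, take the least $n\geq n_0$ with $|\ell_n|\leq1/(2b)$.
Then $|\ell_n|=b^{-1+o(1)}$ and $|b_n|\leq b^{\sigma/\tau+o(1)}$ as
$b\to\infty$. The number $b_n(\xi-a/b)$ differs from $\ell_n$ by an integer
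multiple of $1/b$, so its absolute value is at least $|\ell_n|$. Hence
$|\xi-a/b|\geq b^{-1-\sigma/\tau+o(1)}$.
\end{proof}

\section{Some $q$-series and alternating sums}

We write $p=1/q$ throughout, and we need the following notation and facts.
\begin{itemize}
\item The $q$-Pochhammer symbol is $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$,
 where $n=\infty$ is allowed.
\item For $k\in\mathbb{Z}$ we put $t_k=(-1)^kq^{k(k+1)/2}$. Then
\begin{equation}\label{tk}
 t_{-1-k}=-t_k,\qquad t_{-k}=q^{-k}t_k,\qquad t_{m+k}=q^{mk}t_mt_k .
\end{equation}
\item Jacobi's identity \cite[Theorem 357]{hw} reads
 $(q;q)_\infty^3=\sum_{k\geq0}(2k+1)t_k$. Applying $1+8q\,d/dq$ to both
 sides gives
\begin{equation}\label{jacobi}
 \sum_{k=0}^\infty(2k+1)^3t_k=\xi\sum_{k=0}^\infty(2k+1)t_k,
 \qquad \xi=1-24\zeta_q(2).
\end{equation}
 From now on $\xi$ denotes this number. It has the same irrationality
 measure as $\zeta_q(2)$.
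\item The cyclotomic polynomial $\Phi_d$ is monic of degree $\varphi(d)$,
 and \cite[Theorem 330]{hw}
\begin{equation}\label{phisum}
 \sum_{d\leq Y}\varphi(d)\sim\frac{3}{\pi^2}Y^2,\qquad Y\to\infty .
\end{equation}
 By M\"obius inversion, $p^{-\varphi(d)}\Phi_d(p)$ is a product of factors
 $(1-p^{-j})^{\pm1}$ with distinct $j\geq1$. So for fixed $p$ with $|p|>1$
 we have, uniformly in $d$,
\begin{equation}\label{phisize}
 \log|\Phi_d(p)|=\varphi(d)\log|p|+\mathcal{O}(1).
\end{equation}
\end{itemize}

We also use Euler's value for the divergent sum $g(0)-g(1)+g(2)-\cdots$ of
a polynomial $g\in\mathbb{C}[X]$. There is exactly one polynomial $Q$ with
$Q(X)+Q(X+1)=g(X)$, and we define the linear functional $E$ by $E(g)=Q(0)$.

\begin{lemma}\label{euler}
Every polynomial $g$ satisfies
\begin{equation}\label{eulerrules}
 E(g(X))+E(g(X+1))=g(0),\qquad E(g(-1-X))=E(g(X)).
\end{equation}
Moreover, $E(g)=0$ in each of the following cases:
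\begin{enumerate}
 \item $g(-1-X)=-g(X)$;
 \item $g$ is even and $g(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials that belong to $g(X+1)$ and $g(-1-X)$ are $Q(X+1)$ and
$Q(-X)$. This gives (\ref{eulerrules}), and with it the first case. If $g$
is even, then $g(X+1)=g(-1-X)$, and (\ref{eulerrules}) yields $2E(g)=g(0)$.
\end{proof}

\section{Approximations to $\zeta_q(2)$}
\subsection{The linear forms}

In this section $q$ is an indeterminate. For $i\in\{1,3\}$ and $m\geq0$ let
\[ S_i(m)=\sum_{k=0}^{m-1}(2k+1)^it_k,\qquad S_i(-m)=-S_i(m). \]
Since $i$ is odd, (\ref{tk}) shows that
\begin{equation}\label{srec}
 S_i(0)=0,\qquad S_i(m+1)-S_i(m)=(2m+1)^it_m\quad\textrm{for all }m\in\mathbb{Z}.
\end{equation}
For every $m\in\mathbb{Z}$ the normalized sum
\[ v_i(m)=S_i(m)/t_m \]
belongs to $\mathbb{Z}[p]$ and has degree at most $m(m+1)/2$. Let
$\Lambda_i$ be the $\mathbb{Z}[p,q]$-linear functional on Laurent
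polynomials in $z$ given by $\Lambda_i(z^m)=v_i(m)$.

We apply these functionals to
\begin{equation}\label{fn}
 F_n(z)=\prod_{\alpha\in\mathcal{A}}(qz;q)_{\alpha n}\,(1/z;q)_{\alpha n},
 \qquad \mathcal{A}=\{5,7,9,11,13,15,17\}.
\end{equation}
The constants that occur below are
\[ \sum_{\alpha\in\mathcal{A}}\alpha=77,\qquad
   \sum_{\alpha\in\mathcal{A}}\alpha^2=959,\qquad
   \frac{77^2-959}{2}=2485 . \]
Fix an integer $c$, to be chosen in Lemma \ref{error}, and define
\begin{equation}\label{anbn}
 A_n=p^{959n^2}\Lambda_3(z^cF_n),\qquad B_n=p^{959n^2}\Lambda_1(z^cF_n).
\end{equation}
Our approximant to $\xi$ is $A_n/B_n$.

\begin{lemma}\label{degree}
$A_n$ and $B_n$ belong to $\mathbb{Z}[p]$. Their degrees are at most
$(959+2485)n^2+\mathcal{O}(n)$, and the sum of the absolute values of their
coefficients is at most $e^{\mathcal{O}(n)}$.
\end{lemma}

\begin{proof}
Write $F_n=\sum_{|m|\leq77n}f_m(q)z^m$ with $f_m\in\mathbb{Z}[q]$. The
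factor of $F_n$ that belongs to $\alpha$ has degree $\alpha^2n^2$ in $q$.
Hence $p^{959n^2}f_m\in\mathbb{Z}[p]$, which proves the first claim.

Let $l_1\leq l_2\leq\dots\leq l_{77n}$ be obtained by merging the seven
lists $1,2,\dots,\alpha n$. Then $l_j\leq j$ for all $j$. If $m\geq0$, then
$f_m$ is divisible by $q^{l_1+\dots+l_m}$. If $m<0$, then it is divisible
by $q^{(l_1-1)+\dots+(l_{|m|}-1)}$. In both cases
\begin{align*}
 \frac{m(m+1)}2-\operatorname{ord}_qf_m
 &\leq\sum_{j=1}^{|m|}(j-l_j)\leq\sum_{j=1}^{77n}(j-l_j)\\
 &=\frac{77n(77n+1)}{2}-\frac{959n^2+77n}{2}=2485n^2 .
\end{align*}
Since $v_i(m+c)$ has degree at most $m(m+1)/2+\mathcal{O}(n)$, the second
claim follows. For the last one, observe that $F_n$ is a product of $154n$
binomials, and that the coefficients of $v_i(m+c)$ have absolute sum
$\mathcal{O}(n^4)$.
\end{proof}

\subsection{A common factor}

The common factor of $A_n$ and $B_n$ is governed by the way the zeros $q^l$
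of $F_n$ are distributed over the residue classes of $l$. For $x>0$ and
real $y$ we put
\begin{equation}\label{malpha}
\begin{split}
 m_\alpha(x,y)&=\#\{j\in\mathbb{Z}:|2j+y|\leq\alpha x\}\\
 &=\left\lfloor\frac{\alpha x+y}{2}\right\rfloor
  +\left\lfloor\frac{\alpha x-y}{2}\right\rfloor+1,
\end{split}
\end{equation}
and $N(x,y)=\sum_{\alpha\in\mathcal{A}}m_\alpha(x,y)$. Let
$N^*(x,y)=N(x,y)+1$ if the seven numbers $m_\alpha(x,y)$ all have the same
parity, and $N^*(x,y)=N(x,y)$ otherwise. Finally, let
\[ G(x)=\min_{0\leq y\leq1}N^*(x,y). \]
The next lemma is the heart of the paper. We prove it in
Section~\ref{secproof}.

\begin{lemma}\label{key}
Let $n,d\geq1$. The polynomials $A_n$ and $B_n$ vanish to order at least
$G(2n/d)-3$ at every primitive $d$th root of unity.
\end{lemma}

To use it we need lower bounds for $G$. Given $x$, let
$\theta_\alpha\in[-1,1)$ be congruent to $\alpha x$ modulo $2$, and put
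$M=77x-\sum_\alpha\theta_\alpha$. List the seven numbers $\theta_\alpha$ by
decreasing absolute value, placing positive before negative numbers in case
of a tie. Let $\varepsilon_j=1$ if the $j$th number in this list is
nonnegative, and $\varepsilon_j=-1$ otherwise.

\begin{lemma}\label{gprop}
The function $G$ is nondecreasing, it satisfies $G(x+1)=G(x)+77$, and
\begin{equation}\label{gzero}
 G(x)\geq G_0(x):=M+\min_{1\leq j\leq6}(\varepsilon_1+\dots+\varepsilon_j).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and increase $x$. Either no $m_\alpha$ changes, or $N$ grows by at
least one. So $N^*$ is nondecreasing in $x$, and so is $G$. As every
$\alpha$ is odd, (\ref{malpha}) gives
$m_\alpha(x+1,1-y)=m_\alpha(x,y)+\alpha$. All seven parities are reversed,
so $N^*(x+1,1-y)=N^*(x,y)+77$. This proves the second claim.

For $0\leq y\leq1$, formula (\ref{malpha}) says that $m_\alpha(x,y)$ equals
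the even integer $\alpha x-\theta_\alpha$, increased by one if
$\theta_\alpha\geq y$ and decreased by one if $\theta_\alpha<-y$. The
$\theta_\alpha$ that satisfy one of these two inequalities form an initial
segment of our list. If this segment has length $j$, then
$N=M+\varepsilon_1+\dots+\varepsilon_j$. For $1\leq j\leq6$ this is at
least $G_0(x)$. For $j=0$ or $j=7$ it is at least $G_0(x)-1$, but then
$N^*=N+1$.
\end{proof}

Table \ref{tab} lists the values of $G_0$ that we need. As an example, take
$x=1/6$. The numbers $6\theta_\alpha$ are $5,-5,-3,-1,1,3,5$, so $M=12$.
After reordering they become $5,5,-5,3,-3,1,-1$, and hence $G_0(1/6)=13$.

\begin{table}[ht]
\centering
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\newcommand{\w}[1]{\texttt{#1}}
\begin{tabular}{cccc|cccc|cccc}
$x$&$M$&signs&$G_0$&$x$&$M$&signs&$G_0$&$x$&$M$&signs&$G_0$\\ \hline
1/16& 2&\w{+-++++}& 2&1/3 &28&\w{--++--}&26&2/3  &52&\w{++---+}&51\\
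1/15& 4&\w{-+-+++}& 3&5/14&28&\w{-+-+-+}&27&11/16&52&\w{++--+-}&52\\
1/14& 4&\w{+-+-++}& 4&4/11&28&\w{+-+-+-}&28&9/13 &54&\w{-+-+-+}&53\\
1/13& 6&\w{-+-+-+}& 5&3/8 &28&\w{++-+-+}&29&7/10 &54&\w{+-+-+-}&54\\
1/12& 6&\w{+-+-+-}& 6&2/5 &30&\w{++-+-+}&31&5/7  &56&\w{-+-+-+}&55\\
1/11& 8&\w{-+-+-+}& 7&5/12&32&\w{+-+-+-}&32&8/11 &56&\w{+-+-+-}&56\\
1/10& 8&\w{+-+-+-}& 8&3/7 &34&\w{-+-+-+}&33&3/4  &58&\w{++--+-}&58\\
1/8 &10&\w{+-+--+}& 9&4/9 &34&\w{+-+-+-}&34&7/9  &62&\w{--+--+}&59\\
2/15&10&\w{+-+-+-}&10&5/11&36&\w{-+-+-+}&35&11/14&62&\w{-+--+-}&60\\
1/7 &12&\w{-+-+-+}&11&1/2 &38&\w{++++--}&39&4/5  &62&\w{+-+--+}&61\\
1/6 &12&\w{++-+-+}&13&8/15&40&\w{+-++--}&40&13/16&62&\w{+-+-+-}&62\\
2/11&14&\w{+-+-+-}&14&7/13&42&\w{-+-+-+}&41&9/11 &64&\w{-+-+-+}&63\\
1/5 &18&\w{--+--+}&15&6/11&42&\w{+-+-+-}&42&5/6  &64&\w{+-+-++}&64\\
3/14&18&\w{-+--+-}&16&9/16&44&\w{-+-+-+}&43&11/13&66&\w{-+-+-+}&65\\
3/13&20&\w{--+--+}&17&4/7 &44&\w{+-+-+-}&44&6/7  &66&\w{+-+-+-}&66\\
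1/4 &20&\w{+--++-}&19&7/12&44&\w{++-+-+}&45&7/8  &68&\w{+--+-+}&67\\
4/15&20&\w{+-+-+-}&20&3/5 &48&\w{--+-++}&46&8/9  &70&\w{--+-+-}&68\\
3/11&22&\w{-+-+-+}&21&8/13&48&\w{-+-+-+}&47&9/10 &70&\w{-+-+-+}&69\\
2/7 &22&\w{+-+-+-}&22&5/8 &48&\w{+-+-+-}&48&10/11&70&\w{+-+-+-}&70\\
3/10&24&\w{-+-+-+}&23&7/11&50&\w{-+-+-+}&49&11/12&70&\w{++-+-+}&71\\
    &  &          &  &    &  &          &  &1    &84&\w{------}&78
\end{tabular}
\caption{The number $M$, the signs $\varepsilon_1,\dots,\varepsilon_6$ and
the bound $G_0(x)$ of (\ref{gzero}).}
\label{tab}
\end{table}

For $2\leq L\leq78$ let $x_L$ be the smallest $x$ in Table \ref{tab} with
$G_0(x)\geq L$. Thus $x_4=1/14$, $x_{12}=x_{13}=1/6$ and
$x_{72}=\dots=x_{78}=1$. We extend this nondecreasing sequence by
$x_{L+77}=x_L+1$. By Lemma \ref{gprop},
\begin{equation}\label{gl}
 G(x)\geq L\qquad\textrm{whenever }x\geq x_L .
\end{equation}
The factor that we remove from $A_n$ and $B_n$ is the finite product
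\begin{equation}\label{omega}
 \Omega_n(p)=\prod_{L\geq4}\ \prod_{1\leq d\leq2n/x_L}\Phi_d(p).
\end{equation}

\begin{lemma}\label{integer}
The quotients $A_n/\Omega_n$ and $B_n/\Omega_n$ belong to $\mathbb{Z}[p]$.
\end{lemma}

\begin{proof}
Suppose that $\Phi_d$ occurs $\nu\geq1$ times in (\ref{omega}). Then
$2n/d\geq x_{\nu+3}$, so (\ref{gl}) gives $G(2n/d)-3\geq\nu$. Since
$\Omega_n$ is monic, the claim follows from Lemmas \ref{degree} and
\ref{key}.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}\label{secproof}

Let $\omega$ be a primitive $d$th root of unity and put $x=2n/d$. We
substitute $q=\omega e^h$ and work with formal power series in $h$. It is
enough to show that
\begin{equation}\label{goal}
 \operatorname{ord}_h\Lambda_i(z^cF_n)\geq G(x)-3,\qquad i=1,3 .
\end{equation}
The functional $E$ acts on $\mathbb{C}[X][[h]]$ coefficient by coefficient.

\medskip
\noindent\textit{A formula for $\Lambda_i$.}
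Put $\chi_k=(-1)^k\omega^{k(k+1)/2}$ and
$\phi(Y)=(2Y+1)^ie^{hY(Y+1)/2}$, so that $(2k+1)^it_k=\chi_k\phi(k)$. The
number $(-1)^d\omega^{d(d+1)/2}$ equals $-1$ both for odd and for even $d$.
Therefore
\[ \chi_{k+d}=-\chi_k,\qquad \chi_{d-1-k}=\chi_k,\qquad \phi(-1-Y)=-\phi(Y). \]
Consider
\[ T(m)=\sum_{k=m}^{m+d-1}\chi_k\,E\bigl(\phi(k+dX)\bigr),\qquad m\in\mathbb{Z}. \]
The first rule in (\ref{eulerrules}) gives $T(m)-T(m+1)=\chi_m\phi(m)$. The
second rule gives
\[ E\bigl(\phi(d-1-k+dX)\bigr)=E\bigl(\phi(-1-k-dX)\bigr)=-E\bigl(\phi(k+dX)\bigr), \]
so the substitution $k\mapsto d-1-k$ shows that $T(0)=0$. By (\ref{srec})
we conclude that $S_i(m)=-T(m)$ for all $m\in\mathbb{Z}$. Now divide by
$t_m=\chi_me^{hm(m+1)/2}$ and use $\chi_{m+k}=\omega^{km}\chi_m\chi_k$.
With the abbreviation $K=k+dX$ we find
\[ v_i(m)=-\sum_{k=0}^{d-1}\chi_k\,
   E\Bigl((2m+2K+1)^i\,e^{hK(K+1)/2}\,(\omega^ke^{hK})^m\Bigr). \]
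By linearity it follows that
\begin{equation}\label{local}
 \Lambda_i(z^cF_n)=-2^i\sum_{k=0}^{d-1}\chi_k\,
 E\left(\left.\frac{\partial^iW_k}{\partial u^i}\right|_{u=0}\right),
\end{equation}
where $W_k\in\mathbb{C}[X][[h,u]]$ is given by
\[ W_k=e^{hK(K+1)/2+u(K+1/2)}\,\bigl(z^cF_n(z)\bigr)\Big|_{z=\omega^ke^{hK+u}} . \]

\medskip
\noindent\textit{The order of one term.}
Fix $k$ and put $y=(2k+1)/d$, so that $0<y<2$. Write $N=N(x,y)$ and
$N^*=N^*(x,y)$. The numbers $m_\alpha(x,y)$ do not change under
$y\mapsto2-y$, hence $N^*\geq G(x)$. So (\ref{goal}) will follow once we
show that the $k$th term of (\ref{local}) has order at least $N^*-3$.

The product $F_n$ has one factor $1-(zq^{-l})^{\pm1}$ for each
$\alpha\in\mathcal{A}$ and each integer $l$ with $|2l+1|\leq2\alpha n$. For
$l=k+jd$ this condition reads $|2j+y|\leq\alpha x$, and the corresponding
factor of $W_k$ is
\[ 1-e^{\pm(u+dh(X-j))} . \]
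There are $N$ factors of this kind. Each of the other factors of $W_k$ is a
power series in $h$ and $u$ whose constant term does not depend on $X$.
Consequently $W_k$ has no terms of total degree less than $N$ in $h$ and
$u$, and its part of degree $N$ is
\[ C_k\,(dh)^N\,g\Bigl(X+\frac{u}{dh}\Bigr),\qquad
   g(X)=\prod_{\alpha\in\mathcal{A}}\ \prod_{|2j+y|\leq\alpha x}(X-j), \]
with $C_k\in\mathbb{C}$. This gives
\begin{equation}\label{leading}
 E\left(\left.\frac{\partial^iW_k}{\partial u^i}\right|_{u=0}\right)
 =C_k\,(dh)^{N-i}E\bigl(g^{(i)}\bigr)+\mathcal{O}(h^{N-i+1}).
\end{equation}
The order is at least $N-i$, which suffices unless $i=3$ and $N^*=N+1$.

\medskip
\noindent\textit{The case of equal parities.}
Suppose that all $m_\alpha(x,y)$ have the same parity. By (\ref{leading})
it remains to prove that $E(g''')=0$. Replacing $y$ by $2-y$ turns $g(X)$
into $\pm g(-1-X)$, which by (\ref{eulerrules}) affects at most the sign of
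$E(g''')$. So we may assume that $y\leq1$. Then $|2j+y|$ is nondecreasing
along the sequence $j=0,-1,1,-2,2,\dots$, and the zeros of $g$ contributed
by $\alpha$ are the first $m_\alpha$ terms of this sequence.

If all $m_\alpha$ are even, then these zeros come in pairs $j$, $-1-j$.
Hence $g(-1-X)=g(X)$, and $g'''$ falls under the first case of
Lemma~\ref{euler}. If all $m_\alpha$ are odd, then $g$ is a product of
seven odd polynomials. Hence $g$ is odd and divisible by $X^7$, and $g'''$
falls under the second case. Either way $E(g''')=0$, and Lemma \ref{key} is
proved. \qed

\section{The bound for $\mu(\zeta_q(2))$}
\subsection{Estimate for the error term}

From here on $q$ is a fixed real number with $0<|q|<1$. Lemma \ref{measure}
asks for a lower bound on the error as well as an upper bound. Both come
from the convergence of $F_n$ to an infinite product.

\begin{lemma}\label{error}
The integer $c$ in (\ref{anbn}) can be chosen, depending only on $q$, in
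such a way that $p^{-959n^2}(B_n\xi-A_n)$ has a finite nonzero limit as
$n\to\infty$.
\end{lemma}

\begin{proof}
Let $w_m=\xi v_1(m)-v_3(m)$. For $m\geq0$, equations (\ref{tk}) and
(\ref{jacobi}) give
\[ w_m=\sum_{k=0}^\infty\bigl((2m+2k+1)^3-\xi(2m+2k+1)\bigr)t_kq^{mk},
   \qquad w_{-m}=-q^mw_m . \]
In particular $w_m\sim8m^3$ as $m\to+\infty$. So
\[ V(z)=\sum_{m\in\mathbb{Z}}w_mz^{-m} \]
is holomorphic in the annulus $1<|z|<|p|$, and it is not identically zero.
By (\ref{anbn}), the number $p^{-959n^2}(B_n\xi-A_n)$ is the coefficient of
$z^{-c}$ in the Laurent expansion of $F_nV$.

On compact subsets of the annulus, $F_n$ converges uniformly to
\[ F(z)=(qz;q)_\infty^7\,(1/z;q)_\infty^7 . \]
Hence each Laurent coefficient of $F_nV$ tends to the corresponding
coefficient of $FV$. Since $F$ has no zeros in the annulus, $FV$ is not
identically zero. We choose $c$ such that the coefficient of $z^{-c}$ in
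$FV$ does not vanish.
\end{proof}

\subsection{Asymptotic behaviour}

The growth of $\Omega_n$ is described by the constant
\[ \Sigma=\sum_{L=4}^\infty\frac1{x_L^2}, \]
which is finite because $x_L=L/77+\mathcal{O}(1)$.

\begin{lemma}\label{omegaasymp}
As $n\to\infty$,
\[ \deg\Omega_n=\frac{12\Sigma}{\pi^2}n^2+o(n^2),\qquad
   |\Omega_n(p)|=|p|^{\deg\Omega_n+o(n^2)} . \]
\end{lemma}

\begin{proof}
For fixed $L$, the quantity $n^{-2}\sum_{d\leq2n/x_L}\varphi(d)$ is at most
$4/x_L^2$, and by (\ref{phisum}) it tends to $12/(\pi^2x_L^2)$. Dominated
convergence gives the first formula. The second one follows from
(\ref{phisize}), because the product (\ref{omega}) has
$\sum_{L\geq4}\lfloor2n/x_L\rfloor=\mathcal{O}(n\log n)$ factors.
\end{proof}

\begin{lemma}\label{sigma}
We have $1397.17<\Sigma<1450$.
\end{lemma}

\begin{proof}
From Table \ref{tab}, the ranges $4\leq L\leq15$, $16\leq L\leq26$,
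$27\leq L\leq39$ and $40\leq L\leq78$ contribute
\[ 1026.5,\qquad 150.423\ldots,\qquad 72.120\ldots,\qquad 73.332\ldots \]
respectively. Their total lies between $1322.37$ and $1322.38$. The rest of
the series equals
\[ R=\sum_{L=2}^{78}\Psi(x_L),\qquad \Psi(x)=\sum_{j=1}^\infty\frac1{(x+j)^2}. \]
The trivial estimate $R<77\pi^2/6<127$ gives the upper bound.

For the lower bound we split $x_2,\dots,x_{78}$ into seven blocks of eleven
consecutive terms. The first row below gives an upper bound $\bar x$ for
the mean of each block, and the second row a lower bound for
$\Psi(\bar x)$:
\[ \begin{array}{c|ccccccc}
 \bar x&0.102&0.239&0.381&0.527&0.667&0.810&0.965\\ \hline
 \Psi(\bar x)>&1.429&1.212&1.044&0.912&0.813&0.731&0.659
 \end{array} \]
The second row adds up to $6.8$. As $\Psi$ is convex and decreasing,
Jensen's inequality gives $R>11\cdot6.8=74.8$.
\end{proof}

We can now define the constant of Theorem \ref{theo}. Put
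\begin{equation}\label{rho}
 \delta=\frac{12\Sigma}{\pi^2}-959,\qquad
 \rho=\frac{2485}{\delta}=\frac{2485\pi^2}{12\Sigma-959\pi^2}.
\end{equation}
Lemma \ref{sigma} shows that $739.75<\delta<805$, and therefore
$\rho<3.3593$.

\subsection{The measure of irrationality}

Let $q=r/s$ and $\gamma$ be as in Theorem \ref{theorat}, so that
$|r|=s^\gamma$ and $|p|=s^{1-\gamma}$. Choose $c$ as in Lemma \ref{error}.
By Lemmas \ref{degree}, \ref{integer} and \ref{omegaasymp}, the polynomials
$A_n/\Omega_n$ and $B_n/\Omega_n$ have integer coefficients, and their
degrees are bounded by an integer
\[ D_n=(2485-\delta)n^2+o(n^2). \]
Hence
\[ a_n=r^{D_n}\frac{A_n(p)}{\Omega_n(p)},\qquad
   b_n=r^{D_n}\frac{B_n(p)}{\Omega_n(p)} \]
are integers. Lemmas \ref{degree} and \ref{omegaasymp} give
\[ |b_n|\leq|r|^{D_n}|p|^{(2485-\delta)n^2+o(n^2)}=s^{(2485-\delta)n^2+o(n^2)}, \]
while Lemmas \ref{error} and \ref{omegaasymp} give
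\[ |b_n\xi-a_n|=|r|^{D_n}|p|^{-\delta n^2+o(n^2)}
   =s^{-(\delta-2485\gamma)n^2+o(n^2)}. \]
The hypothesis $\gamma<1/\rho$ means that $\delta-2485\gamma>0$. So Lemma
\ref{measure} applies, and
\[ \mu(\zeta_q(2))=\mu(\xi)\leq1+\frac{2485-\delta}{\delta-2485\gamma}
   =\rho\,\frac{1-\gamma}{1-\rho\gamma}. \]
This proves Theorem \ref{theorat}. Taking $r=\pm1$, so that $\gamma=0$, we
obtain Theorem~\ref{theo}.

\begin{remark}
\rm The same argument can be run with other lists of parameters in
(\ref{fn}). For the list $(1,1,1,1,1)$ one has $G(x)=5\lfloor x\rfloor+1$
and $\Sigma=5\pi^2/6-2$, while $959$ and $2485$ are replaced by $5$ and
$10$. The outcome is exactly the bound (\ref{old}) of Smet and Van Assche.
The improvement comes from the freedom to use more parameters and to spread
them out, which distributes the zeros of $F_n$ more evenly over the residue
classes. We do not claim that our set $\mathcal{A}$ is the best possible
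choice.
\end{remark}

\end{document}
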